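\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\metric}{\langle\,,\,\rangle}
\newcommand{\Dp}{\Delta_{p,f}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ts}{\widetilde s}

\begin{document}

\title[Yamabe type equations without smallness]{Yamabe type equations with a sign-changing nonlinearity: existence without smallness, and the critical case}
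\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$
\Delta_p u+a(x)u^{p-1}-b(x)u^\sigma=0,\qquad \sigma>p-1>0,
$$
on a non-compact manifold, when the negative part $b_-$ has compact support. Under conditions at infinity on $a$ and $b$, Bianchini, Mari and Rigoli found a bounded solution if $-\Delta_p-a$ is subcritical and $b_-$ is small. They asked whether smallness is needed, and what happens if the operator has a ground state $\phi$. We answer both questions, under weaker conditions at infinity. In the subcritical case there is a continuum of bounded solutions, however large $b_-$ is. In the critical case, for $b\not\equiv0$, a solution exists if and only if $\int b\phi^{\sigma+1}>0$. With no condition at infinity, we characterize the equations that have arbitrarily small solutions. We apply these results to the prescribed scalar curvature problem, and show that smallness cannot be dropped if the new metric is required to be complete.
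\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, I: prescribing the curvature without a smallness condition}

Let $(M,\metric)$ be a connected, non-compact Riemannian manifold of dimension $m\ge3$ and scalar curvature $s$. We say that $\ts\in C^\infty(M)$ is \emph{realizable} if it is the scalar curvature of a metric $\widetilde\metric=u^{4/(m-2)}\metric$, that is, if there is a positive solution of
\begin{equation}\label{yamabe}
\Delta u-\frac{s}{c_m}u+\frac{\ts}{c_m}u^{\frac{m+2}{m-2}}=0,\qquad c_m=\frac{4(m-1)}{m-2}.
\end{equation}
The linear part of \eqref{yamabe} is governed by the conformal Laplacian $L=-\Delta+s/c_m$. When $L$ is non-negative, it is either \emph{subcritical}, that is, it has a positive Green function, or \emph{critical}. In the second case $L\phi=0$ has a positive solution $\phi$, unique up to a constant factor and called the ground state.

The difficult case of \eqref{yamabe} is that of a function $\ts$ which is positive somewhere, since the comparison principle fails there. The existence theorems of Ni \cite{Ni} on $\R^m$ and of Aviles and McOwen \cite{AM} in negative curvature use radial barriers. So does their development in \cite{BMR3}, and all of these need a pole. Conditions in terms of Green functions were given in \cite{BMR4}. The result closest to ours, due to Bianchini, Mari and Rigoli, replaces the geometric assumptions by spectral ones. We quote \cite{BMR} with the numbering of its arXiv version.

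\begin{Theorem}[\cite{BMR}, Thm. 1.6]\label{old_geo}
Let $M$ be non-parabolic and $L$ subcritical. Suppose that $\ts_+$ has compact support and that $C^{-1}\ts_-\le -s\le C\ts_-$ outside a compact set. There is $\delta>0$ such that, if
\begin{equation}\label{small}
\ts\le\delta\quad\text{on }M,
\end{equation}
then $\ts$ is realized by a metric uniformly equivalent to $\metric$.
\end{Theorem}

Condition \eqref{small} also occurs in \cite{AM,RRV}, and an analogous one in the later work \cite{AR} on Lichnerowicz-type equations. The Question in Section 1 of \cite{BMR} asks whether \eqref{small} can be removed, possibly at the price of uniform equivalence. We show that it can, and that this price has to be paid.

\begin{Notation}
We write $b=b_+-b_-$ for the decomposition of a function into its positive and negative parts. A \emph{vanishing family} of solutions is a family $\{u_\eps\}_{0<\eps<\eps_0}$ of pairwise distinct positive solutions on $M$ such that $u_\eps\to0$ locally uniformly as $\eps\to0$. An open set $E\subseteq M$ with compact boundary, for instance an end or $M$ itself, is \emph{non-parabolic} if for some compact set $K_0$
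\begin{equation}\label{nonpar}
\inf\Big\{\int_E|\nabla\eta|^p\ :\ \eta\in\lip_c(M),\ \eta\ge1\text{ on }K_0\Big\}>0.
\end{equation}
In this section $p=2$.
\end{Notation}

\begin{Theorem}\label{geo}
Let $L$ be non-negative, and let $0\not\equiv\ts\in C^\infty(M)$. Assume that
\begin{itemize}
\item[$i)$] $\ts_+$ has compact support;
\item[$ii)$] either $s\ge C\ts$ outside a compact set for some $C>0$, or $\ts<0$ outside a compact set;
\item[$iii)$] for some $\theta>0$, $(s+\theta\ts_-)_+$ is integrable on one non-parabolic open set with compact boundary.
\end{itemize}
Then $\ts$ is realizable if and only if either $L$ is subcritical, or $L$ is critical and
\begin{equation}\label{KWgeo}
\int_M\ts\,\phi^{\frac{2m}{m-2}}\in[-\infty,0).
\end{equation}
If $\ts$ is realizable, \eqref{yamabe} has a vanishing family of solutions. Under the first alternative in $ii)$, these solutions can be taken uniformly bounded.
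\end{Theorem}

The hypotheses of Theorem \ref{old_geo}, without \eqref{small}, imply $i)$, $ii)$ and $iii)$. Hence the Question has an affirmative answer. For compactly supported $\ts$, no assumption at infinity is needed.

\begin{Corollary}\label{compact}
Let $L$ be non-negative. A function $0\not\equiv\ts\in C^\infty_c(M)$ is realizable if and only if $L$ is subcritical, or $L$ is critical and \eqref{KWgeo} holds. In particular, if $M$ is complete, parabolic and scalar flat, then $\ts$ is the scalar curvature of a complete conformal metric if and only if $\int_M\ts<0$.
\end{Corollary}

\begin{Remark}
The subcritical half of the corollary also follows from \cite[Thm. 1.5]{BMR}, after passing to a scalar flat conformal metric. The new part is the critical one. On closed scalar flat manifolds, \eqref{KWgeo} is the necessary condition of Kazdan and Warner \cite{KW}. For sign-changing $\ts$ it is sufficient in dimensions $3$ and $4$ by \cite{ES}, while Li, Wu and Zhou \cite{LWZ} recently showed that it is not sufficient on flat tori of dimension $m\ge5$. By Corollary \ref{compact}, for compactly supported $\ts$ on the flat cylinder $\mathbb{T}^{m-1}\times\R$ it is sufficient in every dimension.
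\end{Remark}

Our last geometric result shows that \eqref{small} is needed for completeness, and hence for uniform equivalence. Let $\HH^m$ be the hyperbolic space of curvature $-1$.

\begin{Theorem}\label{hyp}
If a complete conformal metric on $\HH^m$ has scalar curvature $\ts\ge-m(m-1)$, then
\begin{equation}\label{hypineq}
\int_{\HH^m}\ts\,\eta^2\le c_m\int_{\HH^m}|\nabla\eta|^2\qquad\forall\,\eta\in\lip_c(\HH^m).
\end{equation}
Consequently, if $0\le\chi\in C^\infty_c(\HH^m)$, $\chi\not\equiv0$ and $\lambda$ is large, then $\ts=-m(m-1)+\lambda\chi$ is realizable, but only by incomplete metrics.
\end{Theorem}

\section{Introduction, II: the results for quasilinear equations}

From now on $M$ is a connected, non-compact Riemannian manifold without boundary, not necessarily complete. We fix $p>1$, $f\in C^\infty(M)$ and $a,b\in L^\infty_\loc(M)$. All integrals, including those in \eqref{nonpar}, refer to the measure $e^{-f}dx$. We consider weak solutions of
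\begin{equation}\label{eq}
\Dp u+au^{p-1}-bF(u)=0,\qquad \Dp u\doteq e^f\mathrm{div}\big(e^{-f}|\nabla u|^{p-2}\nabla u\big).
\end{equation}
As in \cite{BMR}, we assume that
$$
F(t)=t^{p-1}\Gamma(t),\qquad \Gamma:[0,\infty)\to[0,\infty)\ \text{ an increasing homeomorphism}.
$$
The model case is $F(t)=t^\sigma$ with $\sigma>p-1$. There is no upper bound on $\sigma$. For $V\in L^\infty_\loc(M)$, set
$$
Q_V(\varphi)=\int_M\big(|\nabla\varphi|^p-V|\varphi|^p\big),\qquad Q_V'(u)=-\Dp u-V|u|^{p-2}u.
$$
We write $Q_V\ge0$ if $Q_V$ is non-negative on $\lip_c(M)$. The functional is \emph{subcritical} if $Q_{V+W}\ge0$ for some $0\le W\not\equiv0$, and \emph{critical} if it is non-negative but not subcritical. When $Q_a$ is critical, $\phi$ denotes its ground state; see (P3) below. The main theorem of \cite{BMR} is the following.

\begin{Theorem}[\cite{BMR}, Thm. 2.1]\label{old}
Let $Q_0$ and $Q_a$ be subcritical. Suppose that $b_-$ has compact support, that $a\le cb$ outside a compact set, and that $(a-\theta b_+)_-\in L^1(M)$, for some $c,\theta>0$. There is $\delta>0$ such that, if $b\ge-\delta$, then \eqref{eq} has a bounded positive solution $u$. If $a$ and $b_+$ are comparable outside a compact set, one can arrange that $\inf_Mu>0$.
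\end{Theorem}

After their Proposition 6.2, the authors of \cite{BMR} raise the problem of treating a critical $Q_a$. Our first theorem settles this problem and removes the smallness of $b_-$.

\begin{Theorem}\label{main}
Assume that
\begin{itemize}
\item[$i)$] $b_-$ has compact support;
\item[$ii)$] $a\le cb_+$ outside a compact set, for some $c>0$;
\item[$iii)$] $(a-\theta b_+)_-\in L^1(E)$, for some $\theta>0$ and some non-parabolic open set $E$ with compact boundary.
\end{itemize}
\begin{itemize}
\item[(I)] If $Q_a$ is subcritical, then \eqref{eq} has a uniformly bounded vanishing family of solutions.
\item[(II)] If $Q_a$ is critical, $F(t)=t^\sigma$ and $b\not\equiv0$, then \eqref{eq} has a positive solution if and only if
\begin{equation}\label{KW}
\int_Mb\,\phi^{\sigma+1}\in(0,+\infty].
\end{equation}
In this case it has a uniformly bounded vanishing family of solutions.
\item[(III)] Suppose only that $Q_{a-c'b_+}$ is subcritical for some $c'>0$, and fix a compact set $K$. There is $\delta>0$, independent of $b_-$, such that \eqref{eq} has a bounded positive solution $u$ whenever $b_-\le\delta1_K$. If $(a-\theta b_+)_-$ has compact support, one can arrange that $\inf_Mu>0$.
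\item[(IV)] Let $b_-\not\equiv0$. The spectral assumption in \emph{(III)} is necessary for the existence of a bounded positive solution. If $Q_a$ is not non-negative, then \eqref{eq} with $b_+-\lambda b_-$ in place of $b$ has no positive solution for large $\lambda$.
\end{itemize}
\end{Theorem}

\begin{Remark}
If $Q_0$ is subcritical, one can take $E=M$. Thus (III) contains all of Theorem \ref{old}, and by (IV) its spectral hypothesis is the weakest possible. For $F(t)=t^\sigma$ and $b_-\not\equiv0$, consider the set of $\lambda>0$ such that the equation with coefficient $b_+-\lambda b_-$ has a positive solution. This set is $(0,\infty)$ if $Q_a$ is subcritical. It is exactly
$$
\Big(0,\ \int_M b_+\phi^{\sigma+1}\Big/\int_M b_-\phi^{\sigma+1}\Big)
$$
if $Q_a$ is critical, and it is bounded in the remaining case.
\end{Remark}

Some condition at infinity is necessary: by the Keller--Osserman theorem, $\Delta u=u^\sigma$ has no positive solution on $\R^m$. Our second theorem identifies the exact condition for the existence of small solutions. It involves the \emph{absorption equation}
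\begin{equation}\label{abs}
\Dp U+aU^{p-1}-b_+F(U)=0,
\end{equation}
in which $b_-$ does not appear.

\begin{Theorem}\label{class}
Assume only that $b_-$ has compact support, and consider the statements:
\begin{itemize}
\item[(S1)] \eqref{abs} has a positive solution $U$ on $M$;
\item[(S2)] \eqref{eq} has a vanishing family of solutions;
\item[(S3)] some sequence of positive solutions of \eqref{eq} tends to zero locally uniformly.
\end{itemize}
\begin{itemize}
\item[(I)] If $Q_a$ is subcritical, the three statements are equivalent.
\item[(II)] Let $Q_a$ be critical, $F(t)=t^\sigma$ and $b\not\equiv0$. If \eqref{KW} holds, the three statements are equivalent. If it fails, \eqref{eq} has no positive solution.
\item[(III)] If $Q_a$ is not non-negative, then \emph{(S3)} fails.
\end{itemize}
In \emph{(I)} and \emph{(II)}, the vanishing family can be chosen below any given $U$.
\end{Theorem}

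In \cite{BMR}, one fixes the boundary value on a large domain and estimates the solution inside. Smallness is then needed to absorb $b_-$. We proceed in the opposite direction.
\begin{itemize}
\item[(1)] We prescribe the size $\eps$ of the solution on a compact set containing $\supp b_-$, and treat the boundary value as an unknown. Schauder's theorem determines it.
\item[(2)] We show that this unknown avoids both ends of its range. A subsolution of \eqref{abs} excludes the upper end. Subcriticality, or \eqref{KW}, excludes the lower one.
\item[(3)] For the converse, we show that if \eqref{abs} has no positive solution, then every solution of \eqref{eq} obeys energy inequalities that small solutions violate.
\end{itemize}

Several ingredients are borrowed. An interior normalization is used in the proof of the Allegretto--Piepenbrink theorem, and adding a parameter to the unknowns is a standard continuation device. On bounded domains, conditions like \eqref{KW} appear in \cite{AT,BCN}, and the pointwise inequality behind Proposition \ref{necessity} is Il'yasov's \cite{Il}; see also \cite[Thm. 1.4]{BT}. The a priori bound in the proof of Theorem \ref{main}(III) adapts \cite[Lemma 6.3]{BMR}. Spectral conditions in the spirit of that statement occur, for $p=2$, in \cite{Ra,AR}.

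Section \ref{prelim} contains the tools. Section \ref{obstr} deals with necessary conditions, and Section \ref{barriers} with the construction of solutions. Theorems \ref{main} and \ref{class} are proved in Section \ref{proofs}, and the geometric statements in Section \ref{geometry}.

\section{Preliminaries}\label{prelim}

We fix an exhaustion $\{\Omega_j\}$ of $M$ by smooth, connected, relatively compact open sets. A \emph{supersolution} of \eqref{eq} satisfies $Q_a'(u)+bF(u)\ge0$ weakly, and a \emph{subsolution} satisfies the opposite inequality. By $C^{1,\alpha}_\loc$ we mean that the exponent may depend on the compact set. We use the following known facts.

\begin{itemize}
\item[(P1)] Non-negative solutions of $-\Dp u=Vu^{p-1}$, with $V\in L^\infty_\loc$, satisfy local Harnack inequalities and $C^{1,\alpha}$ estimates. Non-negative subsolutions satisfy $\sup_Ku\le C\|u\|_{L^p(K')}$ for compact sets $K\subset\mathrm{int}\,K'$ in their domain. The constants depend on $V$ only through local bounds for $|V|$. On $\Omega_j$, bounded solutions of $\Dp u=h\in L^\infty$ with $C^{1,\alpha}$ boundary data satisfy H\"older estimates for $\nabla u$ up to the boundary. See \cite{Se,To,Li} and \cite[Thm. 3.1]{BMR}.
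\item[(P2)] Consequently, let $u_k\ge0$ solve $-\Dp u_k=V_ku_k^{p-1}$ on domains exhausting $M$. If $\{V_k\}$ is locally uniformly bounded and $\{u_k\}$ is bounded at one point, a subsequence converges in $C^1_\loc(M)$. The limit is either positive or identically zero.
\item[(P3)] $Q_V\ge0$ if and only if $Q_V'(h)=0$ has a positive solution on $M$. If $Q_V$ is subcritical, then for each compact $K$ there is $\kappa>0$ such that $Q_V(\varphi)\ge\kappa\int_K|\varphi|^p$ on $\lip_c(M)$. If $Q_V$ is critical, all positive solutions of $Q_V'(h)=0$ are multiples of one of them, the ground state. See \cite{PT} and \cite[Prop. 3.4, Thm. 4.1]{BMR}.
\item[(P4)] The first Dirichlet eigenvalue $\lambda_V(\Omega_j)$ of $Q_V$ is strictly decreasing in $j$. Its eigenfunctions belong to $C^1(\overline\Omega_j)$, and can be taken positive in $\Omega_j$. See \cite[Section 3]{BMR}.
\end{itemize}

For tangent vectors $X,Y$, put $\BB(Y,X)=|Y|^p-|X|^p-p|X|^{p-2}\langle X,Y-X\rangle$. We recall the elementary two-sided bound
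\begin{equation}\label{breg}
\BB(Y,X)\asymp|Y-X|^2\big(|X|+|Y-X|\big)^{p-2},
\end{equation}
with constants depending only on $p$; see \cite[Section 2]{PTT}. For locally Lipschitz $\varphi\ge0$ and $g>0$, the Picone Lagrangian is
$$
\LL(\varphi,g)=|\nabla\varphi|^p-|\nabla g|^{p-2}\Big\langle\nabla g,\nabla\frac{\varphi^p}{g^{p-1}}\Big\rangle .
$$
It equals $\varphi^p\BB(\nabla\log\varphi,\nabla\log g)\ge0$ where $\varphi>0$, and it vanishes a.e. where $\varphi=0$. If $Q_V'(g)=0$ on $M$, testing with $\varphi^p/g^{p-1}$ gives
\begin{equation}\label{picone}
Q_V(\varphi)=\int_M\LL(\varphi,g)\qquad\text{for }0\le\varphi\in\lip_c(M).
\end{equation}

We also need the inequality of D\'{\i}az and Sa\'a \cite{DS}. Let $O$ be a relatively compact open set, and let $u_1\ge u_2>0$ be $C^1$ functions on $\overline O$ that agree on $\partial O$. Suppose that $-\Dp u_1\le V_1u_1^{p-1}$ and $-\Dp u_2\ge V_2u_2^{p-1}$ in $O$. Testing the $i$-th inequality with $(u_1^p-u_2^p)/u_i^{p-1}$ and subtracting, we get
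\begin{equation}\label{diaz}
\int_O\big[\LL(u_1,u_2)+\LL(u_2,u_1)\big]\le\int_O(V_1-V_2)(u_1^p-u_2^p).
\end{equation}

\begin{Lemma}[Comparison]\label{comp}
Let $O$ be relatively compact and open, and let $0\le B\in L^\infty(O)$. Let $u_1\ge0$ and $u_2>0$ be $C^1$ functions on $\overline O$ with
$$
Q_a'(u_1)+BF(u_1)\le0\le Q_a'(u_2)+BF(u_2)\quad\text{in }O.
$$
If $u_1\le u_2$ on $\partial O$, then $u_1\le u_2$ in $O$.
\end{Lemma}

\begin{proof}
Otherwise, apply \eqref{diaz} on a component of $\{u_1>u_2\}$, with $V_i=a-B\Gamma(u_i)$. The right-hand side is non-positive, so $u_1/u_2$ is constant on the component. This ratio equals $1$ on the boundary, which is non-empty. This is a contradiction.
\end{proof}

All our solutions will come from one truncated problem. Given a positive $w\in C^{1,\alpha}_\loc(M)$, set
$$
\Lambda=1+|a|+|b|\Gamma(w),\qquad \bar y=\min\{y,w\},\qquad H(y)=\big(\Lambda+a-b\Gamma(\bar y)\big)\bar y^{\,p-1}
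$$
for $y\ge0$. Observe that
\begin{equation}\label{Lambda}
1\le\Lambda+a-b\Gamma(\bar y)\le2\Lambda.
\end{equation}
Let $\Omega=\Omega_j$. For $0\le y\in C(\overline\Omega)$ and $\beta,\tau\in[0,1]$, let $u=S(y,\beta,\tau)$ solve
\begin{equation}\label{aux}
-\Dp u+\Lambda|u|^{p-2}u=\beta H(y)\ \text{ in }\Omega,\qquad u=\tau w\ \text{ on }\partial\Omega.
\end{equation}

\begin{Lemma}\label{trunc}
The map $S$ is well defined and continuous. Its values form a relatively compact set of non-negative functions in $C^1(\overline\Omega)$. Hence $S(\cdot,\beta,\tau)$ has a fixed point, and every fixed point $u$ satisfies
\begin{equation}\label{subsol}
-\Dp u\le\big(a-b\Gamma(\bar u)\big)u^{p-1}.
\end{equation}
Suppose moreover that $w$ is a supersolution of \eqref{eq} in $\Omega\setminus K$, where $K\subset\Omega$ is compact and possibly empty, and that $u\le w$ on $K$. Then $u\le w$ in $\Omega$, and
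\begin{equation}\label{fixeq}
-\Dp u=\Big[a-b\Gamma(u)-(1-\beta)\big(\Lambda+a-b\Gamma(u)\big)\Big]u^{p-1},
\end{equation}
where the bracket lies in $[-\Lambda,\Lambda]$. In particular $u$ solves \eqref{eq} if $\beta=1$, and $u>0$ on $\overline\Omega$ if $\tau>0$.
\end{Lemma}

\begin{proof}
Problem \eqref{aux} is the Euler equation of a coercive, strictly convex functional, so it has a unique solution. Comparison with constants and \eqref{Lambda} give $0\le u\le2^{1/(p-1)}\max_{\overline\Omega}w$. Compactness follows from (P1), continuity from compactness and uniqueness, and the fixed point from Schauder's theorem. By \eqref{Lambda}, $\beta H(u)\le(\Lambda+a-b\Gamma(\bar u))u^{p-1}$, which is \eqref{subsol}.

Under the further assumptions, the open set $\{u>w\}$ is contained in $\Omega\setminus K$, and on it
$$
-\Dp u+\Lambda u^{p-1}=\beta H(w)\le H(w)\le-\Dp w+\Lambda w^{p-1}.
$$
Testing with $(u-w)_+$ shows that this set is empty. Thus $\bar u=u$, and \eqref{fixeq} follows. Positivity follows from the Harnack inequality.
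\end{proof}

\section{Criticality, the absorption equation and necessary conditions}\label{obstr}

We start with an inequality that bounds $b_-$ in terms of a lower bound for the solution.

\begin{Lemma}\label{test}
Every positive solution $u$ of \eqref{eq} satisfies
$$
-\int_Mb|\eta|^p\le\int_M\frac{|\nabla\eta|^p-a|\eta|^p}{\Gamma(u)}\qquad\forall\,\eta\in\lip_c(M).
$$
\end{Lemma}

\begin{proof}
Let $g$ be smooth, positive and non-increasing on $(0,\infty)$. Test \eqref{eq} with $|\eta|^pu^{1-p}g(u)$. Since $\LL(|\eta|,u)\ge0$ and $g'\le0$, we obtain
$$
\int_M\big(a-b\Gamma(u)\big)g(u)|\eta|^p\le\int_Mg(u)|\nabla\eta|^p.
$$
Now let $g$ tend to $1/\Gamma$ locally uniformly.
\end{proof}

The next result makes no assumption on the behaviour of $u$ at infinity.

\begin{Proposition}\label{necessity}
Let $Q_a$ be critical and $F(t)=t^\sigma$. Suppose that $b_-$ has compact support and that $b\not\equiv0$. If \eqref{eq} has a positive solution $u$, then \eqref{KW} holds. If $b$ has compact support, then also $\inf_Mu/\phi>0$.
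\end{Proposition}

\begin{proof}
Fix a small ball $D\Subset\Omega_1$, and set
$$
\lambda_j=\inf\Big\{Q_a(\varphi)\ :\ \varphi\in W^{1,p}_0(\Omega_j),\ \int_D|\varphi|^p=1\Big\}.
$$
By (P4), $\lambda_a(\Omega_j)>0$, so $Q_a$ is coercive on $W^{1,p}_0(\Omega_j)$ and the infimum is attained. A non-negative minimizer $\varphi_j$ is a first eigenfunction of $Q_{a+\lambda_j1_D}$. Thus it is positive in $\Omega_j$, it lies in $C^1(\overline\Omega_j)$, and
\begin{equation}\label{eigen}
Q_a'(\varphi_j)=\lambda_j1_D\varphi_j^{p-1}.
\end{equation}
The numbers $\lambda_j$ decrease, and their limit is zero because $Q_a$ is not subcritical. Rescale $\varphi_j$ so that $\max_{\overline D}\varphi_j/\phi=1$. By (P2) and (P3), $\varphi_j\to\phi$ in $C^1_\loc(M)$. By Lemma \ref{comp} on $\Omega_j\setminus\overline D$, we have $\varphi_j\le\phi$.

Put $\gamma=\sigma-p+1$, $r_j=\varphi_j/u$, $X=\nabla\log u$ and $Y=\nabla\log\varphi_j$. Test \eqref{eigen} with $\varphi_jr_j^\gamma$, test \eqref{eq} with $\varphi_j^pu^{1-p}r_j^\gamma$, and subtract. The terms containing $a$ cancel, and we find
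\begin{align*}
\int_{\Omega_j}b\varphi_j^{\sigma+1}+\lambda_j\int_D\varphi_j^pr_j^\gamma
&=\int_{\Omega_j}\varphi_j^pr_j^\gamma\Big[\BB(Y,X)+\gamma\big\langle|Y|^{p-2}Y-|X|^{p-2}X,\,Y-X\big\rangle\Big]\\
&\ge\int_{\Omega_j}r_j^\gamma\LL(\varphi_j,u).
\end{align*}
Let $j\to\infty$. We use $\varphi_j\le\phi$ for the term with $b_+$, uniform convergence for the term with $b_-$, and Fatou's lemma on the right. This gives
$$
\int_Mb\phi^{\sigma+1}\ge\int_M(\phi/u)^\gamma\LL(\phi,u).
$$
If the last integral were zero, $u$ would be a multiple of $\phi$, and \eqref{eq} would force $b\equiv0$. This proves \eqref{KW}.

Finally, suppose that $\supp b\cup\overline D$ lies in a compact set $K$. Choose $C$ such that $\phi\le Cu$ on $K$. Lemma \ref{comp} on $\Omega_j\setminus K$ gives $\varphi_j\le Cu$, and so $\phi\le Cu$ on $M$.
\end{proof}

We come to the key step for the converse implications in Theorem \ref{class}.

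\begin{Proposition}\label{converse}
Let $K$ be a compact set containing $\supp b_-$, and suppose that \eqref{abs} has no positive solution on $M$. Then every positive solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{conv1}
\int_KbF(u)u\le0.
\end{equation}
If $Q_a(\varphi)\ge\kappa\int_K|\varphi|^p$ on $\lip_c(M)$, then also
\begin{equation}\label{conv2}
\kappa\int_Ku^p\le C_p\int_Kb_-\Gamma(u)u^p,
\end{equation}
where $C_p$ depends only on $p$.
\end{Proposition}

\begin{proof}
The function $u$ is a supersolution of \eqref{abs}. Apply Lemma \ref{trunc} with $b_+$ in place of $b$, with $w=u$, and with $\beta=\tau=1$. We obtain a solution $0<z_j\le u$ of \eqref{abs} in $\Omega_j$ that equals $u$ on $\partial\Omega_j$. By (P2) and our assumption, $z_j\to0$ locally uniformly. Inequality \eqref{diaz} gives
$$
\int_{\Omega_j}\LL(u,z_j)\le\int_{\Omega_j}\big(b_+\Gamma(z_j)-b\Gamma(u)\big)(u^p-z_j^p).
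$$
The last integrand is non-positive outside $K$. Therefore
\begin{equation}\label{conv3}
0\le\limsup_{j\to\infty}\int_{\Omega_j}\LL(u,z_j)\le-\int_KbF(u)u,
\end{equation}
which proves \eqref{conv1}.

Next, set $r=z_j/u\in(0,1]$ and $\eta_j=u(1-r)^2$. Extended by zero, $\eta_j$ belongs to $\lip_c(M)$. We claim that
\begin{equation}\label{claim}
\LL(\eta_j,u)\le C\,\LL(u,z_j)\quad\text{in }\Omega_j,
\end{equation}
where, here and below, $C$ depends only on $p$. Where $r=1$, the left-hand side vanishes. Elsewhere, put $X=\nabla\log u$, $Z=\nabla\log r$ and $\nu=2r/(1-r)$, so that $\nabla\log\eta_j=X-\nu Z$. By \eqref{breg},
\begin{align*}
\LL(\eta_j,u)&\le Cu^p(1-r)^{2p}\nu^2|Z|^2\big(|X|+\nu|Z|\big)^{p-2}\\
&\le Cu^p(1-r)^{2p}\max\{\nu^2,\nu^p\}\,|Z|^2\big(|X|+|Z|\big)^{p-2}.
\end{align*}
The second step uses $|X|+\nu|Z|\le\max\{1,\nu\}(|X|+|Z|)$ if $p\ge2$, and $|X|+\nu|Z|\ge\min\{1,\nu\}(|X|+|Z|)$ if $p<2$. Now $(1-r)^{2p}\max\{\nu^2,\nu^p\}\le\max\{4,2^p\}$, while by \eqref{breg}
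$$
\LL(u,z_j)=u^p\BB(X,X+Z)\asymp u^p|Z|^2\big(|X|+|Z|\big)^{p-2}.
$$
This proves \eqref{claim}. Apply \eqref{picone} with $g=u$ and $V=a-b\Gamma(u)$, and use $\eta_j\le u$:
$$
\kappa\int_K\eta_j^p\le Q_a(\eta_j)=\int_M\LL(\eta_j,u)-\int_Mb\Gamma(u)\eta_j^p\le C\int_{\Omega_j}\LL(u,z_j)+\int_Kb_-\Gamma(u)u^p.
$$
Since $\eta_j\to u$ uniformly on $K$, \eqref{conv2} follows from \eqref{conv3}.
\end{proof}

\section{Small solutions from barriers at infinity}\label{barriers}

In the following existence result, the supersolution is needed only near infinity. In case (A), $b_-$ need not have compact support.

\begin{Proposition}\label{exist}
Let $K$ be a compact set with non-empty interior, and let $0<v\le w$ belong to $C^{1,\alpha}_\loc(M)$. Suppose that $v$ is a subsolution of \eqref{abs} on $M$, and that $w$ is a supersolution of \eqref{eq} on $M\setminus K$. Assume one of the following:
\begin{itemize}
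\item[(A)] $Q_{a+W}$ is subcritical, where $W=b_-\Gamma(w)1_{M\setminus K}$;
\item[(B)] $Q_a$ is critical, $F(t)=t^\sigma$, $b\ge0$ outside $K$, and $\int_Kb\phi^{\sigma+1}>0$.
\end{itemize}
Then, for every sufficiently small $\eps>0$, equation \eqref{eq} has a solution $u_\eps$ on $M$ with
$$
0<u_\eps\le w,\qquad\max_K\frac{u_\eps}{w}=\eps.
$$
These solutions form a vanishing family.
\end{Proposition}

\begin{proof}
Write $N(y)=\max_Ky/w$. We take $0<\eps<N(v)\le1$, and $j$ so large that $K\subset\Omega_j$.

\medskip\noindent\textbf{Step 1: the fixed point.}
For $0\le y\in C(\overline\Omega_j)$ and $t\in[-1,1]$, define
$$
\mathcal T(y,t)=\Big(S(y,1-t_-,t_+),\ \pi\big(t+\eps-N(y)\big)\Big),
$$
where $\pi$ is the nearest point projection of $\R$ onto $[-1,1]$. Thus a positive $t$ raises the boundary value, and a negative $t$ damps the right-hand side of \eqref{aux}. By Lemma \ref{trunc} and Schauder's theorem, $\mathcal T$ has a fixed point $(u,t)$.

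If $t=-1$, then $u=0$ and $t=\pi(-1+\eps)>-1$, which is absurd. Hence $t>-1$, and the equation for $t$ gives $N(u)\le\eps<1$. By Lemma \ref{trunc}, $u\le w$ in $\Omega_j$, and \eqref{fixeq} holds with $1-\beta=t_-$.

If $t=1$, then $u$ is a positive solution of \eqref{eq}, hence a supersolution of \eqref{abs}, and $u=w\ge v$ on $\partial\Omega_j$. Lemma \ref{comp} gives $N(u)\ge N(v)>\eps$, a contradiction. Therefore $|t|<1$, and so $N(u)=\eps$. In particular $u>0$ in $\Omega_j$, by the Harnack inequality.

\medskip\noindent\textbf{Step 2: there are $\eps_0$ and $j_0$ such that $t>0$ whenever $\eps<\eps_0$ and $j\ge j_0$.}
If $t\le0$, then $u$ vanishes on $\partial\Omega_j$. Extend it by zero and test \eqref{fixeq} with $u$. By \eqref{Lambda},
\begin{equation}\label{energy}
Q_a(u)+\int_Mb\Gamma(u)u^p+|t|\int_Mu^p\le0.
\end{equation}
In case (A), let $\kappa$ be given by (P3) for $Q_{a+W}$ and $K$. Since $u\le w$ in $\Omega_j$ and $u\le\eps w$ on $K$, \eqref{energy} yields
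$$
\kappa\int_Ku^p\le Q_{a+W}(u)\le\|b_-\Gamma(\eps w)\|_{L^\infty(K)}\int_Ku^p.
$$
This is impossible for small $\eps$.

In case (B), suppose that the claim fails. Then there are $\eps_k\to0$, $j_k\to\infty$ and corresponding fixed points $(u_k,t_k)$ with $t_k\le0$. The functions $h_k=u_k/\eps_k$ satisfy $N(h_k)=1$. By \eqref{fixeq}, they solve homogeneous equations whose potentials are bounded by $\Lambda$, and $\Lambda$ does not depend on $k$. By (P2), along a subsequence $h_k\to h>0$ in $C^1_\loc(M)$. Since $Q_a\ge0$ and $b\ge0$ outside $K$, \eqref{energy} gives
\begin{equation}\label{energyB}
0\le|t_k|\int_Kh_k^p\le-\eps_k^{\sigma+1-p}\int_Kbh_k^{\sigma+1}.
\end{equation}
Hence $t_k\to0$. Since also $u_k\to0$ locally uniformly, \eqref{fixeq} shows that $Q_a'(h)=0$. By (P3), $h$ is a positive multiple of $\phi$. Then $\int_Kbh_k^{\sigma+1}>0$ for large $k$, which contradicts \eqref{energyB}.

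\medskip\noindent\textbf{Step 3: the limit.}
Fix $\eps<\eps_0$. For each $j\ge j_0$, we have found a solution of \eqref{eq} in $\Omega_j$ with $0<u\le w$ and $N(u)=\eps$. By (P2), a subsequence converges to a solution $u_\eps$ on $M$ with the same properties. Different values of $\eps$ give different solutions. Finally, $|a-b\Gamma(u_\eps)|\le\Lambda$, so the Harnack inequality gives $u_\eps\le C_{K'}\eps$ on every compact set $K'$.
\end{proof}

It remains to find a subsolution. One non-parabolic end is enough for this.

\begin{Lemma}\label{sub}
Assume $iii)$ of Theorem \ref{main}. For each $T>0$, equation \eqref{abs} has a subsolution $v\in C^{1,\alpha}_\loc(M)$ with $0<v\le T$. If $(a-\theta b_+)_-$ has compact support, then $v$ can be chosen with $\inf_Mv>0$.
\end{Lemma}

\begin{proof}
Let $q=(a-\theta b_+)_-$. By convex minimization and comparison, there is a solution $0<z_j\le1$ of
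$$
\Dp z_j=qz_j^{p-1}\ \text{ in }\Omega_j,\qquad z_j=1\ \text{ on }\partial\Omega_j.
$$
We extend it by $1$ outside $\Omega_j$. Along a subsequence, $z_j\to z$ in $C^1_\loc(M)$.

Suppose that $z\equiv0$. Choose $\zeta\in C^\infty_c(M)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\partial E$. The function $\chi=(1-\zeta)1_E$ is smooth, and $\nabla\chi$ has compact support. Testing with $\chi(1-z_j)$, we get
$$
\int_M\chi|\nabla z_j|^p\le\int_{E\cap\Omega_j}qz_j^{p-1}+\int_M|\nabla\chi||\nabla z_j|^{p-1}\longrightarrow0,
$$
by dominated convergence and convergence in $C^1_\loc$. Since $\chi=1$ on $E\setminus\supp\zeta$, it follows that $\int_E|\nabla z_j|^p\to0$. For large $j$, the functions $2(1-z_j)$ are admissible in \eqref{nonpar}. This is a contradiction, and so $z>0$.

Choose $0<\tau\le T$ with $\Gamma(\tau)\le\theta$, and set $v=\tau z$. Then
$$
Q_a'(v)+b_+F(v)\le(-q-a+\theta b_+)v^{p-1}\le0.
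$$
If $q$ vanishes outside a non-empty compact set $K$, comparison with a constant on $\Omega_j\setminus K$ gives $z_j\ge\min_Kz_j$. Hence $z\ge\min_Kz>0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{class}}\label{proofs}

Throughout this section, $K$ is a compact set with non-empty interior that contains $\supp b_-$. When \eqref{KW} holds, we take $K$ so large that $\int_Kb\phi^{\sigma+1}>0$. This inequality persists if $K$ is enlarged. Thus (A) of Proposition \ref{exist} holds, with $W=0$, if $Q_a$ is subcritical, and (B) holds if $Q_a$ is critical and \eqref{KW} is satisfied.

\begin{proof}[Proof of Theorem \ref{class}]
The non-existence statement in (II) is Proposition \ref{necessity}. In the other cases covered by (I) and (II), Proposition \ref{exist} with $v=w=U$ shows that (S1) implies (S2), with $u_\eps\le U$. Clearly (S2) implies (S3).

Suppose that (S3) holds for a sequence $\{u_k\}$, and fix $o\in M$. By (P2), a subsequence of $u_k/u_k(o)$ converges in $C^1_\loc(M)$ to a positive solution $h$ of $Q_a'(h)=0$. Hence $Q_a\ge0$, which proves (III). If $Q_a$ is subcritical, then $u_k$ violates \eqref{conv2} for large $k$, because $\Gamma(u_k)\to0$ uniformly on $K$. If $Q_a$ is critical and \eqref{KW} holds, then $h$ is a multiple of $\phi$, and $u_k$ violates \eqref{conv1} for large $k$ in the subsequence. In both cases Proposition \ref{converse} yields (S1).
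\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $K$ so that $a\le cb_+$ outside $K$, and define $T$ by $\Gamma(T)=c$. Every constant not smaller than $T$ is a supersolution of \eqref{eq} on $M\setminus K$. Let $v\le T$ be given by Lemma \ref{sub}. Proposition \ref{exist} with $w=T$, together with Proposition \ref{necessity}, proves (I) and (II).

\medskip\noindent\textbf{Proof of (III).}
Increasing $c$ or $c'$ preserves the hypotheses, so we may assume that $c=c'$. Choose a compact set $K'$ containing $K$ in its interior, and $\kappa>0$ such that $Q_{a-cb_+}(\varphi)\ge2\kappa\int_{K'}|\varphi|^p$. Set $V=a-cb_++\kappa1_K$. Then
$$
Q_V(\varphi)\ge\kappa\int_{K'}|\varphi|^p,\qquad V\le0\ \text{ outside }K.
$$
Let $R>T$ be a constant to be chosen, put $\delta=\kappa/\Gamma(R)$, and suppose that $b_-\le\delta1_K$. On $\Omega_j\supset K'$, let $u$ be a fixed point of $S(\cdot,1,T/R)$, where $w=R$. Thus $u=T$ on $\partial\Omega_j$. Since $b_-\Gamma(\bar u)\le\kappa1_K$, \eqref{subsol} gives
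\begin{equation}\label{two}
-\Dp u\le(|a|+\kappa)u^{p-1}\ \text{ in }\Omega_j,\qquad-\Dp u\le Vu^{p-1}\ \text{ in }\{u>T\}.
\end{equation}
Testing the second inequality with $\varphi=(u-T)_+$, we find
$$
\kappa\int_{K'}\varphi^p\le Q_V(\varphi)\le\int_MV\big(u^{p-1}-\varphi^{p-1}\big)\varphi\le\|V_+\|_{L^\infty(K)}\int_K\big((\varphi+T)^{p-1}-\varphi^{p-1}\big)\varphi.
$$
The last integrand is $o(\varphi^p)$ for large values of $\varphi$. Hence $\|u\|_{L^p(K')}$ is bounded independently of $R$, $j$ and $b_-$. By (P1) and the first inequality in \eqref{two}, $\max_Ku\le R_0$, where $R_0$ is also independent of $R$, $j$ and $b_-$.

Now fix $R>\max\{R_0,T\}$. By Lemma \ref{trunc}, $u$ solves \eqref{eq} and $0<u\le R$. By Lemma \ref{comp}, $u\ge v$. Letting $j\to\infty$, we obtain a solution on $M$ with $v\le u\le R$. The assertion about $\inf_Mu$ follows from Lemma \ref{sub}.

\medskip\noindent\textbf{Proof of (IV).}
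Let $u$ be a bounded positive solution, and put $c'=\Gamma(\sup_Mu)$. By \eqref{picone}, $Q_{a-b\Gamma(u)}\ge0$. Since $a-c'b_++b_-\Gamma(u)\le a-b\Gamma(u)$ and $b_-\not\equiv0$, the functional $Q_{a-c'b_+}$ is subcritical.

Suppose now that $Q_a$ is not non-negative. Fix $0\le\eta\in\lip_c(M)$ with $\eta=1$ on $K$. Choose $j$ such that $\supp\eta\subset\Omega_j$ and $\lambda_a(\Omega_j)<0$. A sufficiently small positive first eigenfunction $\varphi$ satisfies $b_+\Gamma(\varphi)\le-\lambda_a(\Omega_j)$, so it is a subsolution of \eqref{abs} in $\Omega_j$. A positive solution $u$ of the equation with coefficient $b_+-\lambda b_-$, $\lambda>0$, is a supersolution of \eqref{abs}. Hence $u\ge\varphi$ by Lemma \ref{comp}, and Lemma \ref{test} gives
$$
\lambda\int_Mb_-\le\int_Mb_+\eta^p+\int_{\supp\eta}\frac{|\nabla\eta|^p+|a|\eta^p}{\Gamma(\varphi)}.
$$
The right-hand side is finite and independent of $\lambda$.
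\end{proof}

\begin{Remark}
In (I), the compactness of $\supp b_-$ can be relaxed. Besides $iii)$, it suffices that $a\le cb$ outside a compact set $K$ with non-empty interior, and that $Q_{a+cb_-1_{M\setminus K}}$ be subcritical. Indeed, these conditions allow us to apply case (A) of Proposition \ref{exist} with $w=T$.
\end{Remark}

\section{Proofs of the geometric statements, and final comments}\label{geometry}

Equation \eqref{yamabe} is \eqref{eq} with
$$
p=2,\qquad f=0,\qquad a=-\frac{s}{c_m},\qquad b=-\frac{\ts}{c_m},\qquad F(t)=t^\sigma,\quad\sigma=\frac{m+2}{m-2}.
$$
Condition \eqref{KW} becomes \eqref{KWgeo}, and positive weak solutions are smooth by elliptic regularity.

\begin{proof}[Proof of Theorem \ref{geo}]
Under the first alternative in $ii)$, the result is contained in Theorem \ref{main}. Consider the second alternative. The necessity of \eqref{KWgeo} is Proposition \ref{necessity}. For existence, choose $K$ as in Section \ref{proofs}, and so large that $b>0$ on the closure of $M\setminus K$. Let $v\le1$ be given by Lemma \ref{sub}. By Proposition \ref{exist}, it is enough to find a supersolution $w\ge1$ on $M\setminus K$.

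Put $k=2/(\sigma-1)$. For smooth $\Psi>0$, the function $w=\Psi^{-k}$ satisfies
$$
\Delta w+aw=\big(k(k+1)|\nabla\Psi|^2-k\Psi\Delta\Psi+a\Psi^2\big)w^\sigma.
$$
Take $\Psi=\sum_i\eps_i\chi_i$, where $\{\chi_i\}$ is a locally finite partition of unity with compact supports. If the numbers $\eps_i\in(0,1)$ are small enough, the term in parentheses is at most $b$ on $M\setminus K$. Since $\Psi\le1$, the function $w$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Necessity is Proposition \ref{necessity}. For sufficiency, choose $K$ as in Section \ref{proofs}, with $\supp b\subset K$. Since $Q_{a-b_+}\ge0$, there is a positive solution $v$ of $Q'_{a-b_+}(v)=0$. Rescale it so that $v\le1$ on $K$. Then $v$ is a subsolution of \eqref{abs} on $M$, and it solves \eqref{eq} outside $K$. Proposition \ref{exist} applies with $w=v$.

If $M$ is parabolic and scalar flat, then $L$ is critical and $\phi=1$. By Proposition \ref{necessity}, every solution has $\inf_Mu>0$. Hence the new metric is complete whenever $\metric$ is.
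\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $u$ be the conformal factor. We first show that $u\ge1$. This is an estimate of Schwarz lemma type, compare \cite{Yau}. We include a proof since no Ricci curvature bound is available for the new metric.

We work in the unit ball $B\subset\R^m$, with Euclidean Laplacian $\Delta_0$. For $R\ge1$, the function
$$
U_R=\Big(\frac{2R}{R^2-|x|^2}\Big)^{\frac{m-2}{2}}\qquad\text{solves}\qquad\Delta_0U_R=\frac{m(m-2)}4U_R^\sigma,
$$
and the hyperbolic metric is $U_1^{4/(m-2)}|dx|^2$. Since $\ts\ge-m(m-1)$, the function $y=uU_1$ satisfies $\Delta_0y\le\frac{m(m-2)}4y^\sigma$. Hence, for $R>1$, the function $\zeta=(U_R-y)_+$ is bounded and subharmonic in $B$.

By the theorems of Fatou and Littlewood \cite[Section 4.6]{AG}, a bounded subharmonic function in $B$ has a limit along almost every radius. Suppose that $\zeta\not\equiv0$. Its spherical means are non-decreasing and eventually positive, so by dominated convergence some radial limit is positive. Along that radius, $y<U_R$ near $\partial B$. Thus $y$ is bounded on the radius, which therefore has finite length for $\widetilde\metric=y^{4/(m-2)}|dx|^2$. This contradicts completeness. Hence $y\ge U_R$, and letting $R\downarrow1$ we get $u\ge1$.

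Since $a=m(m-2)/4>0$ and $\Gamma(u)\ge1$, Lemma \ref{test} gives \eqref{hypineq}. For $\ts=-m(m-1)+\lambda\chi$ and a fixed $\eta$ equal to $1$ on $\supp\chi$, inequality \eqref{hypineq} fails when $\lambda$ is large. On the other hand, $\HH^m$ is non-parabolic, and $L$ is subcritical because $m(m-2)/4$ is smaller than $(m-1)^2/4$, the bottom of the spectrum of $-\Delta$. So $\ts$ is realizable by Theorem \ref{geo}.
\end{proof}

\begin{Remark}
At the end of Section 7 of \cite{BMR}, it is conjectured that every $\ts$ on $\HH^m$ with $|\ts|\le Cr^2$ is realized by a complete conformal metric, where $r$ is the distance from an origin. As stated, this is false for every $C>0$. Indeed, choose $\lambda$ such that $\ts=\lambda\chi$ violates \eqref{hypineq}, and move its support far from the origin by an isometry.
\end{Remark}

\begin{Remark}
Two matters are not settled here. First, in the critical case we have characterized existence only for power nonlinearities. Second, when \eqref{abs} has no positive solution, Theorem \ref{class} excludes small solutions of \eqref{eq}, but it does not decide whether other positive solutions exist.
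\end{Remark}

\end{document}
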